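\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\brick}{\mathbf{brick}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Extending torus actions with a volume form]{Extending torus actions on braid varieties with a logarithmic volume form}
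\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bossinger, Gorsky and Simental proved that the action of the cluster dilation group extends from a braid variety to its brick compactifications, and from an open Richardson variety to its closure. We give a short proof which uses nothing about this group except that it is connected. A brick variety carries a volume form with simple poles along its normal crossing boundary. Contraction with this form shows that the vector fields of the action have no poles, and their flows provide the extension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Actions on cluster varieties}
The \emph{cluster dilation group} of a cluster algebra $A$ consists of the automorphisms of $A$ that rescale each cluster variable. It acts on $\operatorname{Spec} A$, and Bossinger, Gorsky and Simental \cite{BGS} raised the following problem.

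\begin{question}
To which compactifications of $\operatorname{Spec} A$ does this action extend?
\end{question}

Their main result treats two families coming from the flag variety of a simple complex algebraic group. Definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.2]{BGS}}]\label{thm:main}
The action of the cluster dilation group extends to an algebraic action
\begin{enumerate}
\item from the braid variety $X(\bi)$ to the brick variety $\brick(\bi)$, for every braid word $\bi$;
\item from the open Richardson variety $\R^\circ_{v,w}$ to its closure $\R_{v,w}$, for all $v\le w$.
\end{enumerate}
\end{theorem}

Part (2) settles a question of E.~Gorsky, Kim and Sherman-Bennett \cite[Question 1.6]{GKSB}, who had shown in type $A$ that $\R_{v,w}$ is toric whenever $\R^\circ_{v,w}$ is a torus. The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}.

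\subsection{Brick varieties as log Calabi--Yau pairs}
The argument of \cite{BGS} grades the coordinate ring of each chart in an affine cover of $\brick(\bi)$. To see that the transition maps are homogeneous, it doubles letters of $\bi$ and compares dilation groups along Demazure weaves. This relies on the facts that the affine coordinates of $X(\bi)$ are cluster monomials and that weaves induce quasi-cluster maps. We replace all of this by one general statement.

In this paper a \emph{log Calabi--Yau pair} $(Y,D)$ is a smooth irreducible complex projective variety $Y$ with a reduced simple normal crossing divisor $D$ such that $K_Y+D\sim 0$. Its \emph{interior} is $X=Y\setminus D$. A \emph{volume form} for the pair is a rational top form $\omega$ with divisor $-D$.

\begin{theorem}\label{thm:extension}
Every algebraic action of a connected algebraic group on the interior of a log Calabi--Yau pair $(Y,D)$ extends to an algebraic action on $Y$.
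\end{theorem}

The reason is as follows. Pulling back $\omega$ along the action map produces at most simple poles. So for each vector field $\xi$ of the action, the contraction $\iota_\xi\omega$ has at most simple poles along $D$. These are already accounted for by $\omega$, and therefore $\xi$ has none. Since $Y$ is compact, $\xi$ can be integrated. To deduce Theorem~\ref{thm:main}(1), it only remains to compute the canonical class of a tower of $\PP^1$-bundles.

The ingredients are classical. That logarithmic forms pull back to logarithmic forms is basic to Iitaka's theory \cite[Chapter 11]{Iitaka}. Hu \cite{Hu} uses the identification of logarithmic vector fields with logarithmic forms on log Calabi--Yau surfaces, for groups that already act on the pair. Theorem~\ref{thm:extension} is a logarithmic analogue of Hanamura's theorem \cite{Hanamura} that connected algebraic groups of birational maps of a minimal model act regularly. It may be familiar to birational geometers, although we have not found it stated. The smoothness and stratification of brick varieties are due to Escobar \cite{Escobar}. That their boundary is anticanonical appears in \cite[Proposition 4.18]{BGS}, where it plays no part in constructing the action. Our contribution is the observation that this property of the boundary forces the action to extend. The passage from part (1) to part (2) is that of \cite{BGS}.

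\subsection{Invariant subvarieties}
The same method recovers the descriptions of invariant subvarieties and fixed points in \cite[Theorem 4.13, Lemma 4.15 and Proposition 6.3]{BGS}. We write $\TT_{\bi}$ and $\TT_{v,w}$ for the dilation groups of $X(\bi)$ and $\R^\circ_{v,w}$, and $\delta(\bi)$ for the Demazure product.

\begin{theorem}\label{thm:properties}
The extended actions have the following properties.
\begin{enumerate}
\item The group $\TT_{\bi}$ preserves the subvarieties $X(\bj)$ and $\brick(\bj)$ of $\brick(\bi)$, for each subword $\bj$ with $\delta(\bj)=\delta(\bi)$. The group $\TT_{v,w}$ preserves $\R_{v',w'}$ whenever $v\le v'\le w'\le w$.
\item The group $\TT_{\bi}$ preserves each standard affine chart of $\brick(\bi)$.
\item The fixed points in $\brick(\bi)$ correspond to the subwords of $\bi$ whose product in the Weyl group is $\delta(\bi)$. Those in $\R_{v,w}$ correspond to the elements of $[v,w]$.
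\end{enumerate}
\end{theorem}

Along the way we find that every connected algebraic group acting on $X(\bi)$ acts by cluster dilations (Corollary~\ref{cor:maximal}).

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorem~\ref{thm:extension} is proved in Section~\ref{sec:logCY}, and the two parts of Theorem~\ref{thm:main} follow in Sections~\ref{sec:brick} and~\ref{sec:richardson}. The remaining sections are not needed for Theorem~\ref{thm:main}: Section~\ref{sec:invariant} proves Theorem~\ref{thm:properties}, and Section~\ref{sec:examples} gives examples. No result of \cite{BGS} is used in any proof.

\section{Preliminaries}\label{sec:prelim}

Let $\G$ be a simple algebraic group over $\C$. Choose opposite Borel subgroups $\B=\B_+$ and $\B_-$, with unipotent radicals $\U_\pm$ and common maximal torus $T$. The Weyl group $W$ has simple reflections $s_i$ and longest element $w_0$. An \emph{$i$-line} is a fiber of the projection from $\G/\B$ to $\G/\mathsf{P}_i$, where $\mathsf{P}_i=\B\cup\B s_i\B$. Thus two flags have relative position $s_i$ exactly when they are distinct points of one $i$-line.

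\subsection{Braid and brick varieties}
For a word $\bi=i_1\cdots i_r$, the \emph{Bott--Samelson variety} is
\[
\BS(\bi)=\{(F_0,\dots,F_r)\in(\G/\B)^{r+1}\mid F_0=\B,\ \text{$F_{t-1}$ and $F_t$ lie on one $i_t$-line for all $t$}\}.
\]
It has $\B$-stable divisors $S_t=\{F_{t-1}=F_t\}$, and we put $S=S_1+\dots+S_r$. The map $m\colon\BS(\bi)\to\G/\B$ recording $F_r$ is $\B$-equivariant. Its image is the Schubert variety $\overline{\B\delta\B/\B}$, where $\delta=\delta(\bi)\in W$ is the \emph{Demazure product}. The \emph{brick variety} and the \emph{braid variety} are
\[
\brick(\bi)=m^{-1}(\delta\B),\qquad X(\bi)=\brick(\bi)\setminus S.
\]
If $\bj$ is a subword with $\delta(\bj)=\delta$, we identify $\brick(\bj)$ with the intersection of $\brick(\bi)$ and the divisors $S_t$ at the omitted positions.

\subsection{Cluster dilations}
The ring $\C[X(\bi)]$ is a cluster algebra of really full rank \cite[Theorem 1.1 and Corollary 8.5]{CGGLSS}. Consequently its dilation group $\TT_{\bi}$ is an algebraic torus \cite[Proposition 5.1]{LS}. For Theorem~\ref{thm:main} we retain only that \emph{$\TT_{\bi}$ is a connected algebraic group acting algebraically on $X(\bi)$.}

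\subsection{Richardson varieties}
For $v\le w$ in $W$, let $\R^\circ_{v,w}=(\B_-v\B/\B)\cap(\B w\B/\B)$, and let $\R_{v,w}$ be its closure in $\G/\B$. Let $\bi$ be a reduced word for $w$ followed by a reduced word for $v^{-1}w_0$. The flag $F_{\ell(w)}$ defines a surjective morphism
\begin{equation}\label{eq:resolution}
\varpi\colon\brick(\bi)\to\R_{v,w},\qquad\text{with}\quad \varpi\colon X(\bi)\xrightarrow{\ \sim\ }\R^\circ_{v,w}\quad\text{and}\quad\varpi_*\cO_{\brick(\bi)}=\cO_{\R_{v,w}};
\end{equation}
see \cite[Theorems A.1 and A.3]{KLS}. The last equality expresses the normality of $\R_{v,w}$. The cluster structure of $\R^\circ_{v,w}$ is transported from $X(\bi)$, so $\TT_{v,w}=\TT_{\bi}$. We also quote Blanchard's lemma.

\begin{lemma}[{\cite[Theorem 7.2.1]{Brion}}]\label{lem:blanchard}
Let $p\colon Y\to Z$ be a proper morphism of varieties with $p_*\cO_Y=\cO_Z$. If a connected algebraic group acts on $Y$, then it has a unique action on $Z$ for which $p$ is equivariant.
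\end{lemma}

\section{Actions on log Calabi--Yau pairs}\label{sec:logCY}

Fix a log Calabi--Yau pair $(Y,D)$ of dimension $n$, with interior $X$ and volume form $\omega$.

\subsection{Poles}
We include the proof of the standard fact that pullbacks of $\omega$ are logarithmic.

\begin{lemma}\label{lem:poles}
Let $q$ be a regular function on a smooth variety $Z$ whose zero divisor $E$ is reduced, and let $f\colon Z\setminus E\to X$ be a morphism. Then $q\,f^*\omega$ and $dq\wedge f^*\omega$ are regular on $Z$.
\end{lemma}

\begin{proof}
Since $Z$ is smooth, it suffices to work near a general point $z$ of a component of $E$. There $E$ is smooth, and $f$ extends to a morphism to the projective variety $Y$. In suitable local coordinates at $f(z)$ we have $D=\{x_1\cdots x_k=0\}$, with $k\ge0$, and $\omega$ is a unit times
\[
\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}\wedge dx_{k+1}\wedge\dots\wedge dx_n.
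\]
For $j\le k$ the function $f^*x_j$ has no zeros outside $E$. It therefore equals $q^{e_j}u_j$ with $u_j$ invertible at $z$, and $f^*(dx_j/x_j)=e_j\,dq/q+du_j/u_j$. Because $dq\wedge dq=0$, we obtain
\[
f^*\omega=\frac{dq}{q}\wedge\alpha+\beta
\]
with $\alpha$ and $\beta$ regular at $z$. Both claims follow.
\end{proof}

\subsection{Extending the action}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let $a\colon H\times X\to X$ be the action. Each $\xi\in\Lie H$ gives a vector field $\xi_X$ on $X$, with integral curves $s\mapsto\exp(s\xi)\cdot x$.

\smallskip\noindent
\emph{Step 1: $\xi_X$ extends to a regular vector field on $Y$.}
Let $V\subseteq Y$ be an open set on which $D$ has an equation $q$. By Lemma~\ref{lem:poles} with $Z=H\times V$ and $f=a$, the form $q\,a^*\omega$ is regular on $H\times V$. Contract it with the tangent vector $(\xi,0)$ along $\{1\}\times V$, and restrict to $\{1\}\times V$. The result is a regular $(n-1)$-form on $V$. At a point $(1,x)$ with $x\in X$, the differential of $a$ sends $(\xi,0)$ to $\xi_X(x)$ and $(0,\eta)$ to $\eta$. Hence over $V\cap X$ this form equals
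\[
\iota_{\xi_X}(q\omega).
\]
Now $q\omega$ is a regular and nowhere vanishing $n$-form on $V$, so contraction with it is an isomorphism from vector fields to $(n-1)$-forms. Thus $\xi_X$ is regular on $V$.

\smallskip\noindent
\emph{Step 2: the action extends holomorphically.}
As $Y$ is compact, the extended vector fields are complete. They depend linearly on $\xi$, so their time-one flows form a holomorphic map $\Phi\colon\Lie H\times Y\to Y$. Each $\Phi(\xi,\cdot)$ is a biholomorphism of $Y$ that agrees with $\exp\xi$ on $X$. The elements $\exp\xi$ generate the connected group $H$, so every element of $H$ extends to a biholomorphism of $Y$. These extensions are unique because $X$ is dense, and so they form an action $\bar a\colon H\times Y\to Y$. It is holomorphic, since $\bar a(g\exp\xi,y)=g\cdot\Phi(\xi,y)$ and $\xi\mapsto g\exp\xi$ is a local chart at $g$.

\smallskip\noindent
\emph{Step 3: $\bar a$ is algebraic.}
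Given $p\in H\times Y$, pull back along $a$ the coordinate functions of an affine neighborhood of $\bar a(p)$. We get rational functions on the smooth variety $H\times Y$ that are bounded near $p$. Their polar divisors miss $p$, so they are regular at $p$. Hence $\bar a$ is a morphism.
\end{proof}

\section{Torus actions on brick varieties}\label{sec:brick}

We now check that brick varieties give log Calabi--Yau pairs. Let $L$ be a divisor class on $\G/\B$ of degree $1$ on every $i$-line, for all $i$; the sum of the Schubert divisors is one. The next formula goes back to Ramanathan; see \cite[Section 2.2]{BK}.

\begin{lemma}\label{lem:BS}
The variety $\BS(\bi)$ is smooth, irreducible and projective, the divisor $S$ has simple normal crossings, and $K_{\BS(\bi)}+S+m^*L\sim0$.
\end{lemma}

\begin{proof}
We induct on $r$, the case $r=0$ being trivial. Use primes for the objects attached to $\bi'=i_1\cdots i_{r-1}$. Forgetting $F_r$ is a $\PP^1$-bundle $p\colon\BS(\bi)\to\BS(\bi')$ with section $S_r$, and $S=p^*S'+S_r$. This gives all claims but the last. The class $K_{\BS(\bi)}+S+m^*L$ has degree $-2+1+1=0$ on the fibers of $p$, so it is the pullback of its restriction to $S_r\cong\BS(\bi')$. By adjunction that restriction is $K_{\BS(\bi')}+S'+m'^*L$, which is trivial by induction.
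\end{proof}

\begin{proposition}\label{prop:brick}
Let $Y=\brick(\bi)$ and $D=S\cap Y$. Then $(Y,D)$ is a log Calabi--Yau pair with interior $X(\bi)$.
\end{proposition}

\begin{proof}
The cell $C=\B\delta\B/\B$ is open in the image of $m$, and the group $N=\U_+\cap\delta\U_-\delta^{-1}$ maps isomorphically onto $C$ through its action on the point $\delta\B$. By equivariance, the action identifies $N\times Y$ with the open set $m^{-1}(C)\subseteq\BS(\bi)$, and $N\times D$ with the trace of $S$ on it. Lemma~\ref{lem:BS} now shows that $Y$ is smooth and irreducible and that $D$ is reduced with simple normal crossings. The normal bundle of $Y$ is trivial and $m$ is constant on $Y$, so
\[
K_Y+D\sim(K_{\BS(\bi)}+S)|_Y\sim-(m^*L)|_Y\sim0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Apply Theorem~\ref{thm:extension} to this pair and the connected group $\TT_{\bi}$.
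\end{proof}

\section{Applications to Richardson varieties}\label{sec:richardson}

Here we follow \cite[Theorem 6.2]{BGS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\bi$ and $\varpi$ as in \eqref{eq:resolution}. By part (1), $\TT_{v,w}=\TT_{\bi}$ acts on $\brick(\bi)$. By Lemma~\ref{lem:blanchard} it acts on $\R_{v,w}$, with $\varpi$ equivariant. Since $\varpi$ identifies $X(\bi)$ with $\R^\circ_{v,w}$, this action extends the given one.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Invariant subvarieties and fixed points}\label{sec:invariant}

\subsection{Open subsets}
The second half of Lemma~\ref{lem:poles}, unused so far, produces invariant open sets.

\begin{proposition}\label{prop:open}
Let $X$ and $X'$ be the interiors of log Calabi--Yau pairs $(Y,D)$ and $(Y',D')$, and suppose that $X'$ is an open subvariety of $X$. Then every connected algebraic group $H$ acting on $X$ preserves $X'$.
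\end{proposition}

\begin{proof}
By Lemma~\ref{lem:poles}, the volume form $\omega$ of $(Y,D)$ has at most simple poles along $D'$. Its ratio to a volume form of $(Y',D')$ is then regular on $Y'$, hence a nonzero constant. So $\omega$ is a volume form for both pairs.

Let $V\subseteq Y'$ be an open set on which $D'$ has an equation $q$. Apply Lemma~\ref{lem:poles} to the action map $a\colon H\times(V\cap X')\to X$. Contract the two resulting forms with $(\xi,0)$ and restrict to $\{1\}\times V$, as in Step~1. We find that
\[
\iota_{\xi_X}(q\omega)\qquad\text{and}\qquad dq\wedge\iota_{\xi_X}\omega=\xi_X(q)\,\omega
\]
are regular on $V$. Thus $\xi_X$ is regular on $V$ and $q$ divides $\xi_X(q)$. The flow of $\xi_X$ on $Y'$ therefore preserves $D'$, and so also $X'$. By uniqueness of integral curves in $X$, we get $\exp(\xi)\cdot X'\subseteq X'$ for all $\xi\in\Lie H$.
\end{proof}

\begin{corollary}\label{cor:maximal}
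A connected algebraic group $H$ acting on $X(\bi)$ acts by cluster dilations.
\end{corollary}

\begin{proof}
By the Laurent phenomenon, each cluster $x_1,\dots,x_n$ is a system of coordinates on an open torus in $X(\bi)$. This torus is the interior of the toric pair on $(\PP^1)^n$, so $H$ preserves it. The function $(g,x)\mapsto x_j(g\cdot x)$ is invertible on $H\times(\C^\times)^n$. As $H$ is irreducible, it is a function of $g$ times a Laurent monomial. Setting $g=1$ shows that the monomial is $x_j$.
\end{proof}

\subsection{Affine charts}
Let $\varphi_i\colon\SL_2\to\G$ be the homomorphisms of a pinning, and put
\[
B_i^+(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
B_i^-(z)=\varphi_i\begin{pmatrix}1&0\\z&1\end{pmatrix}.
\]
Let $\bj$ be a subword of $\bi$, occupying the set of positions $J$. Put $g_t=B^+_{i_t}(z_t)$ for $t\in J$, and $g_t=B^-_{i_t}(z_t)$ for $t\notin J$. The flags $F_t=g_1\cdots g_t\B$ identify $\C^r$ with an open subset of $\BS(\bi)$. Its intersection $C_J$ with $\brick(\bi)$ is a \emph{standard affine chart}; these are the charts of \cite[Definition 4.1]{BGS}. On $C_J$ we have $F_{t-1}=F_t$ exactly when $t\notin J$ and $z_t=0$.

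\begin{lemma}\label{lem:charts}
If $C_J$ is nonempty, then $C_J\cap X(\bi)\cong(\C^\times)^{r-|J|}\times X(\bj)$.
\end{lemma}

\begin{proof}
Any $u\in\U_-$ factors as $B_i^-(c)u_1$, where $u_1$ lies in the unipotent radical of the parabolic subgroup generated by $\B_-$ and $\varphi_i(\SL_2)$. This radical is normalized by $\varphi_i(\SL_2)$, and $B_i^+(z)B_i^-(c)=B_i^+(z-c)$. Hence $B_i^+(z)u\in\U_-B_i^+(z-c)$. Working from right to left, we move the factors $g_t\in\U_-$ with $t\notin J$ to the front, and obtain
\[
g_1\cdots g_r\in\U_-\,g',\qquad g'=\prod_{t\in J}B^+_{i_t}(z'_t),
\]
where $z'_t-z_t$ is a polynomial in $z_{t+1},\dots,z_r$. So the $z_t$ with $t\notin J$ and the $z'_t$ with $t\in J$ are coordinates on $\C^r$.

The flags $g_1\cdots g_r\B$ and $g'\B$ lie in one $\U_-$-orbit. Both belong to $\overline{\B\delta\B/\B}$, which meets $\U_-\delta\B/\B$ only in the point $\delta\B$. Therefore $C_J$ is defined by $g'\B=\delta\B$. If this equation has a solution, then $\delta(\bj)=\delta$, and its solutions $(z'_t)_{t\in J}$ form $X(\bj)$. The remaining coordinates are free on $C_J$, and $X(\bi)$ is the locus where none of them vanishes.
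\end{proof}

\subsection{Proof of Theorem~\ref{thm:properties}}
Keep the notation $(Y,D)$ of Proposition~\ref{prop:brick}. We use that a connected group preserving a closed set preserves each of its irreducible components.

(1) The group $\TT_{\bi}$ preserves $D$, hence each $S_t\cap Y$, and hence $\brick(\bj)$ and $X(\bj)$. Now take $\bi$ as in \eqref{eq:resolution}. Its two halves contain reduced words for $w'$ and $(v')^{-1}w_0$, respectively. Their concatenation $\bj$ satisfies $\varpi(\brick(\bj))=\R_{v',w'}$, so this variety is preserved as well.

(2) Suppose that $C_J$ is nonempty. By Lemma~\ref{lem:charts} and Proposition~\ref{prop:brick}, the set $X'=C_J\cap X(\bi)$ is the interior of a log Calabi--Yau pair on $(\PP^1)^{r-|J|}\times\brick(\bj)$. It is invariant by Proposition~\ref{prop:open}. Since $C_J$ is affine, $Y\setminus C_J$ has pure codimension one. It is thus a union of components of the invariant set $Y\setminus X'$, and is itself invariant.

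(3) By Corollary~\ref{cor:maximal}, the torus $T$ acts on $X(\bi)$ through $\TT_{\bi}$, and by density the same holds on $Y$. So every $\TT_{\bi}$-fixed point is $T$-fixed, as observed in \cite[Lemma 4.15]{BGS}. The $T$-fixed points are the tuples whose flags all have the form $x\B$ with $x\in W$. They correspond to the subwords with product $\delta$, by recording the positions where $F_{t-1}\ne F_t$. The connected group $\TT_{\bi}$ commutes with $T$, so it permutes this finite set and therefore fixes it pointwise. The same argument applies to $\R_{v,w}$, whose $T$-fixed points are the flags $x\B$ with $v\le x\le w$. \qed

\section{Examples}\label{sec:examples}

\begin{example}
Let $\G=\SL_2$ and $\bi=111$. A point of $\brick(\bi)=\PP^1\times\PP^1$ is a tuple $(\infty,x,y,0)$. The boundary consists of the curves $x=\infty$, $x=y$ and $y=0$. The scaling action has vector field $\xi=x\partial_x+y\partial_y$, and
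\[
\omega=\frac{dx\wedge dy}{(x-y)\,y},\qquad \iota_\xi\omega=d\log\frac{y}{x-y}.
\]
The second form has simple poles along the boundary, as Step~1 predicts.
\end{example}

\begin{example}
The following actions fail to extend, each for lack of one hypothesis of Theorem~\ref{thm:extension}.
\begin{enumerate}
\item \emph{Connectedness.} The involution $(x,y)\mapsto(x^{-1},y^{-1})$ of $(\C^\times)^2$ is not regular on $\PP^2$.
\item \emph{Normal crossings.} The lines $x=0$, $x=1$ and the line at infinity form a reduced anticanonical divisor in $\PP^2$, with a triple point. The additive group acts on the complement by $(x,y)\mapsto(x,y+cx^2)$. For $c\ne0$ this map is not a projective transformation.
\item \emph{Triviality of $K_Y+D$.} Blow up $\PP^2$ at a smooth point $p$ of the coordinate triangle, and let $D$ be the preimage of the triangle. If the translation action of the interior $(\C^\times)^2$ extended, it would preserve the exceptional curve. It would then fix $p$ in $\PP^2$, which it does not.
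\end{enumerate}
\end{example}

\end{document}
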